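\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[shortlabels]{enumitem}
\setlist{leftmargin=*}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{expl}{Example}

\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\NTP}{NTP}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\IP}{IP}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cl}{cl}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\A}{\mathcal{A}}
\newcommand{\VV}{\mathcal{V}}
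\newcommand{\MM}{\mathcal{M}}
\newcommand{\Wf}{W_{\mathrm{fin}}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Mekler's construction for arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mekler's construction associates to a graph $C$ a $2$-nilpotent group $G(C)$ of odd prime exponent. For \emph{nice} graphs, Chernikov and Hempel proved that $G(C)$ is $k$-dependent, or $\NTP_2$, exactly when $C$ is. We remove the hypothesis on the graph. For arbitrary $C$, the group $G(C)$ is $k$-dependent (respectively, $\NTP_2$) if and only if $C$ omits a double ladder of some finite length and its core, an explicit structure interpretable in $C$, is $k$-dependent (respectively, $\NTP_2$). As an application of the method we obtain pseudofinite strictly $k$-dependent pure groups for all $k\geq 2$, answering a question of Chernikov and Hempel.
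\end{abstract}

\maketitle

\section{Introduction}

Given a graph $C$ and an odd prime $p$, let $G(C)$ be the $2$-nilpotent group of exponent $p$ generated by the vertices of $C$, subject only to the relations that adjacent vertices commute. Mekler \cite{Mek} studied this group when $C$ is \emph{nice}: there are at least two vertices, there are no triangles or squares, and for any vertices $a\neq b$ some neighbour of $a$ is neither equal nor adjacent to $b$. In this case $C$ is interpretable in $G(C)$, and one is stable if and only if the other is. The corresponding statement for simplicity appears in \cite{Bau}, and for $k$-dependence and $\NTP_2$ it is the main result of Chernikov and Hempel \cite[Theorems 4.7 and 5.6]{CH}. Further tree properties are treated in \cite{Ahn, AKL, AK}. Boissonneau, Papadopoulos and Touchard \cite{BPT} proved a relative quantifier elimination and transferred all dividing lines given by a collapse of indiscernibles. All of these theorems assume that $C$ is nice.

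In this paper we determine, with no assumption on $C$, when $G(C)$ is $k$-dependent and when it is $\NTP_2$. Write $a\perp b$ if the vertices $a$ and $b$ are equal or adjacent. A \emph{double ladder of length $r$} is a sequence of vertices $(d_i,u_i,w_i)_{i<r}$ such that
\[
d_i\not\perp u_i \text{ and } d_i\not\perp w_i \text{ for all } i,\qquad d_i\perp u_j \text{ and } d_j\perp w_i \text{ for all } i<j .
\]
We call $C$ \emph{$r$-narrow} if it has no double ladder of length $r$, and \emph{narrow} if it is $r$-narrow for some $r$. A vertex $b$ \emph{dominates} a vertex $a$ if $c\perp b$ for every neighbour $c$ of $a$. In Definition \ref{def: core} we attach to $C$ a structure $C^*$, its \emph{core}, which does not depend on $p$. Its elements are certain finitely generated sets of vertices which are closed under domination.

\begin{theorem}\label{thm: main}
Let $C$ be any graph and let $k\geq 1$.
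\begin{enumerate}
\item If $C$ is not narrow, then $G(C)$ has the $k$-independence property, $\TP_2$ and the strict order property.
\item If $C$ is narrow, then $C^*$ is interpretable both in $C$ and in $G(C)$, and $G(C)$ is $k$-dependent (respectively, $\NTP_2$) if and only if $C^*$ is.
\end{enumerate}
\end{theorem}

Thus, for a $k$-dependent graph, $G(C)$ is $k$-dependent precisely when $C$ is narrow. If no vertex dominates another, then $C$ is interpretable in $C^*$, so $G(C)$ is $k$-dependent if and only if $C$ is narrow and $k$-dependent. The same holds for $\NTP_2$. In a nice graph no vertex dominates another. Moreover, two distinct vertices are simultaneously $\perp$-related to at most two vertices, so the graph is $5$-narrow. We therefore recover both theorems of \cite{CH}. In general the core cannot be replaced by $C$: Example \ref{ex: leaves} gives a graph which interprets arithmetic and whose group is NIP.

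\begin{expl}\label{ex: intro}
The complete bipartite graph $K_{\omega,\omega}$ with a perfect matching removed is stable. It is not narrow, so its group is not $k$-dependent for any $k$.

Next consider the half graph with vertices $a_q,b_q$ ($q\in\mathbb Q$), where $a_s$ is joined to $b_q$ when $s<q$. It is narrow. Indeed, after thinning out a long double ladder, $u_1$ and $w_0$ would lie on the same side and have incomparable neighbourhoods. Hence its group is NIP, although it has an infinite chain of centralizers. Now add vertices $c_q$, joining $a_s$ to $c_q$ when $s>q$. The new graph is still interpretable in $(\mathbb Q,<)$, but it is not narrow, so its group has $\TP_2$ and is not $k$-dependent for any $k$.
\end{expl}

For $k\geq2$, a theory is \emph{strictly $k$-dependent} if it is $k$-dependent and not $(k-1)$-dependent. In \cite[Problem 4.9]{CH} it is asked whether, for $k>2$, there are strictly $k$-dependent groups which are $\aleph_0$-categorical, and whether there are pseudofinite ones. The first question was answered in \cite{DMRS}. Since our analysis is uniform in the graph, it also answers the second (Corollary \ref{cor: psf}).

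The transversals used in \cite{Mek,CH} are not available for general graphs. The vertices need not be recognizable in the group, and already for the half graph $G/Z(G)$ carries a valuation. Instead we regard $G/Z(G)$ as a vector space with a generalized valuation taking values in the core. We eliminate quantifiers by a counting argument in the style of the Baur--Monk theorem for modules. We then prove a formula for the valuation of a sum along an indiscernible sequence (Proposition \ref{prop: formula}), which yields both transfer theorems. It plays the role that pseudo-convergence plays for valued fields in \cite{Che, CHi}.

Section \ref{sec: prelim} introduces the core and interprets it in the group. Section \ref{sec: wild} deals with graphs that are not narrow. Relative quantifier elimination is proved in Section \ref{sec: QE}, and indiscernible sequences are analysed in Section \ref{sec: ind}. Section \ref{sec: kdep} treats $k$-dependence and pseudofinite groups, and Section \ref{sec: NTP2} treats $\NTP_2$.

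\section{Preliminaries on Mekler's construction}\label{sec: prelim}

Fix an odd prime $p$. Graphs are simple and may have any cardinality. For $X\subseteq C$ let $X^\perp=\{a: a\perp x \text{ for all } x\in X\}$, and write $X\perp Y$ for $X\subseteq Y^\perp$.

Let $V$ be the $\F$-vector space with basis $C$. We view vectors as finitely supported functions on $C$, and let $V_X$ be the span of $X\subseteq C$. Let $W$ be the quotient of $\bigwedge^2V$ by the span of all $a\wedge b$ with $a\perp b$, and let $\beta\colon V\times V\to W$ be the induced map. Then $W$ has a basis indexed by the pairs $\{a,b\}$ with $a\not\perp b$. Up to sign, the coordinate of $\beta(x,y)$ at such a pair is
\[
x(a)y(b)-x(b)y(a).
\]
The group $G(C)$ is $V\times W$ with the product $(x,w)(y,w')=(x+y,\,w+w'+\frac12\beta(x,y))$, and $\beta$ is its commutator map. For $U\subseteq V$ put $\Cent(U)=\{y:\beta(u,y)=0\text{ for all }u\in U\}$. Note that $\Cent(V_X)=V_{X^\perp}$.

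A set $X\subseteq C$ is \emph{upward closed} if it contains every vertex dominating one of its elements. It is \emph{closed} if in addition $X=X^{\perp\perp}$. These notions, and the next lemma, are variations on the orthogonality theory for partially commutative groups in \cite{DKR,DR}. For a vertex $s$, put $B_s=\{s,b\}^\perp=s^\perp\setminus\{s\}$ if $s$ is dominated by some $b\not\perp s$, and $B_s=s^\perp$ otherwise. Let $B_S=\bigcap_{s\in S}B_s$.

\begin{lemma}\label{lem: closed}
Let $S,S'\subseteq C$.
\begin{enumerate}
\item There is a least closed set $\gen S$ containing $S$. The set $B_S$ is closed, $\gen S^\perp=B_S$ and $B_S^\perp=\gen S$.
\item If $S$ and $S'$ are disjoint and $S\perp S'$, then $\gen S\perp\gen{S'}$.
\item If $S^\perp$ is upward closed, then $S^\perp=B_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Domination is transitive. Indeed, let $b$ dominate $a$, let $c$ dominate $b$, and let $v$ be a neighbour of $a$. If $v\neq b$, then $v$ is a neighbour of $b$, so $v\perp c$. If $v=b$, then $a\perp c$, so $c$ is $a$ or a neighbour of $a$, and again $v\perp c$.

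If $X$ is upward closed, then $X^\perp$ is closed. To see this, let $b$ dominate $a\in X^\perp$. Then $X\setminus\{a\}\subseteq b^\perp$. If $a\in X$, then $b\in X$ and so $a\perp b$. Hence $b\in X^\perp$.

Let $S^\uparrow$ be the set of vertices dominating some element of $S$. It is upward closed and $(S^\uparrow)^\perp=B_S$. So $B_S$ and $B_S^\perp=(S^\uparrow)^{\perp\perp}$ are closed, and the latter is contained in every closed superset of $S$. This proves (1). In (2) we have $S'\subseteq B_S$, so $\gen{S'}\subseteq B_S=\gen S^\perp$. In (3) the set $S^{\perp\perp}$ is closed, so it contains $\gen S$, and $S^\perp\subseteq B_S\subseteq S^\perp$.
\end{proof}

\begin{defn}\label{def: core}
Let $\A=\{\gen S: S\subseteq C \text{ finite}\}$. For $E\in\A$ and $\bar A=(A_1,\dots,A_n)\in\A^n$, $n\geq 1$, write $E\leq\bar A$ if $E\subseteq A_l$ for some $l$. For finite $S\subseteq C$ put
\[
\Sigma_n(S)=\{\bar A\in\A^n: S\subseteq A_1\cup\dots\cup A_n\}=\{\bar A\in\A^n:\gen d\leq\bar A\text{ for all }d\in S\}.
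\]
We say that $S$ \emph{$n$-generates} $E$ if $S\subseteq E$ and $E\leq \bar A$ for all $\bar A\in\Sigma_n(S)$. Equivalently, $\Sigma_n(S)=\{\bar A:E\leq\bar A\}$. Let $Q_{n,j}(E)$ hold if there are $j$ pairwise disjoint finite sets, each of which $n$-generates $E$. The \emph{core} of $C$ is the structure
\[
C^*=\bigl(\A,\ \subseteq,\ \perp,\ (Q_{n,j})_{n,j\geq1}\bigr).
\]
\end{defn}

\begin{remark}\label{rem: universal}
Deleting the vertices in $C^\perp$ does not affect double ladders or the isomorphism type of the core. It removes an elementary abelian direct factor from $G(C)$, and does not change the group $G(C)/Z(G(C))$ with the relation induced by commutation. All our interpretations in $G(C)$ take place in this last structure. Also, $k$-dependence, $\NTP_2$ and pseudofiniteness are preserved by direct products with elementary abelian groups. So \emph{from now on we assume that $C^\perp=\emptyset$}. Then $\emptyset\in\A$, and the \emph{commutation space} $(V,+,\{\beta=0\})$ is interpretable in $G(C)$.
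\end{remark}

If no vertex dominates another, then $\gen d=\{d\}$ for all $d$. The singletons are then the minimal non-empty elements of $\A$, so $C$ is interpretable in $C^*$.

A centralizer in $V$ need not be spanned by vertices. We now isolate a definable family of centralizers which are. Call a subspace $H$, with $H'=\Cent(H)$, \emph{rigid} if there are no $z\in H\cap H'$ and $y\in V$ such that
\begin{equation}\label{eq: rigid}
\beta(y,z)\neq0\quad\text{and}\quad H+H'\subseteq\F z+\Cent(y).
\end{equation}
Let $\mathcal R$ be the family of rigid subspaces of the form $\Cent(x_1,x_2)$. It is uniformly definable in the commutation space.

\begin{lemma}\label{lem: rigid}
Every member of $\mathcal R$ equals $V_{B_S}$ for some finite $S$, and $V_{B_s}\in\mathcal R$ for every vertex $s$.
\end{lemma}

\begin{proof}
We start with a standard computation. Let $u\in V$, let $T$ be a connected component of the graph $\not\perp$ on $\supp u$ with $|T|\geq 2$, and let $z=u|_T$. Then $T\cap T^\perp=\emptyset$, and
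\begin{equation}\label{eq: cent}
\Cent(u)\subseteq\F z+V_{T^\perp}=\Cent(z).
\end{equation}
Indeed, let $y\in\Cent(u)$. If $b\notin T\cup T^\perp$, then $u(b)=0$ and $b\not\perp a$ for some $a\in T$, so $y(b)=0$. By connectedness, $y(a)/u(a)$ is constant on $T$. This gives the inclusion. The equality follows by applying it to $z$.

Now let $H=\Cent(x_1,x_2)$ be rigid and let $S=\supp x_1\cup\supp x_2$. Clearly $V_{S^\perp}\subseteq H$. Suppose that $h\in H$ and $a\in\supp h\setminus S^\perp$. Choose $u\in\{x_1,x_2\}$ and $b\in\supp u$ with $a\not\perp b$. Since $u(a)h(b)=u(b)h(a)\neq0$, we have $a\in\supp u$. Let $T$ be the component of $a$ in $\supp u$ and let $z=u|_T$. By \eqref{eq: cent}, $T$ is also a component of $\supp h$, and $h|_T$ is a non-zero multiple of $z$. Applying \eqref{eq: cent} to $h$ gives $x_1,x_2\in\Cent(h)\subseteq\Cent(z)$, so $z\in H$. Also $H\subseteq\Cent(u)\subseteq\Cent(z)$, so $z\in H'$. Hence $H+H'\subseteq\Cent(z)\subseteq\F z+\Cent(a)$, and \eqref{eq: rigid} holds with $y=a$. This contradiction shows that $H=V_{S^\perp}$.

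Suppose next that $b\notin S^\perp$ dominates $a\in S^\perp$. An element of $S$ outside $b^\perp$ lies in $a^\perp$ and is not a neighbour of $a$, so it equals $a$. Thus $a\in H\cap H'$ and $a\not\perp b$, and \eqref{eq: rigid} holds with $z=a$ and $y=b$. So $S^\perp$ is upward closed, and $H=V_{B_S}$ by Lemma \ref{lem: closed}(3).

Finally, let $H=V_{B_s}$. This is the centralizer of one or two vertices, and $H+H'=V_Y$ with $Y=B_s\cup B_s^\perp\supseteq s^\perp$. Suppose that $z,y$ satisfy \eqref{eq: rigid}. Choose $a\in\supp z$ and $b\in\supp y$ with $a\not\perp b$. As $a\in B_s\cap B_s^\perp$, we have $Y\subseteq a^\perp$, so $b\notin Y$. Therefore $\beta(y,z)$ has a non-zero coordinate at $\{a,b\}$. For $a'\in Y\setminus\{a\}$, the element $\beta(y,a')$ is a multiple of $\beta(y,z)$ and has coordinate $0$ at $\{a,b\}$, so it vanishes. Hence $Y\setminus\{a\}\subseteq b^\perp$. If $a\neq s$, this gives $b\in s^\perp\subseteq Y$, which is false. So $a=s$, and $b\not\perp s$ dominates $s$. But then $a\notin B_s$, a contradiction.
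\end{proof}

For the rest of the paper, except in Section \ref{sec: wild}, \emph{the graph $C$ is $r$-narrow}. The bounds and formulas that we construct may depend on $r$ and $p$, but not otherwise on $C$. Let
\[
\Pi=\{E\in\A: E\neq\emptyset\text{ and }Q_{2,1}(E)\}.
\]
This set is definable in the core and contains $\gen d$ for every vertex $d$. If $E\in\Pi$ is contained in the union of two members of $\A$, then it is contained in one of them.

\begin{lemma}\label{lem: ramsey}
For every $n$ there is $N(n)$ such that:
\begin{enumerate}
\item there are no $E_s\in\Pi$ and $\bar A_s\in\A^n$, for $s<N(n)$, with $E_t\leq\bar A_s\iff s\neq t$;
\item every finite $S\subseteq C$ has a subset $S_0$ with $|S_0|\leq N(n)$ and $\Sigma_n(S_0)=\Sigma_n(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a sufficiently long such list, Ramsey's theorem gives $r$ indices and $l,l'\leq n$ such that $E_s\subseteq A_{t,l}$ and $E_t\subseteq A_{s,l'}$ whenever $s<t$ are among these indices. Choose $d_s\in E_s\setminus(A_{s,l}\cup A_{s,l'})$. Since $A=A^{\perp\perp}$ for $A\in\A$, there are $u_s\in A_{s,l}^\perp$ and $w_s\in A_{s,l'}^\perp$ with $d_s\not\perp u_s$ and $d_s\not\perp w_s$. This is a double ladder of length $r$.

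(2) Take $S_0\subseteq S$ minimal with $\Sigma_n(S_0)=\Sigma_n(S)$. For each $d\in S_0$, some $\bar A\in\A^n$ covers $S_0\setminus\{d\}$ but not $d$. Now apply (1) to the sets $\gen d$.
\end{proof}

The set of all $\gen d$, for $d\in C$, need not be definable in the core. The next lemma shows that approximations to it suffice.

\begin{lemma}\label{lem: realize}
Let $n,l\geq1$ and $K=lN(n)$. Let $P_1,\dots,P_K\subseteq\A$ be such that, for non-empty $E\in\A$,
\[
E=\gen d\text{ for at least $j$ vertices }d\ \Longrightarrow\ E\in P_j\ \Longrightarrow\ Q_{n+K,j}(E).
\]
Then the following are equivalent for $\Theta_1,\dots,\Theta_l\subseteq\A^n$.
\begin{enumerate}
\item There are pairwise disjoint finite sets $S_1,\dots,S_l$ with $\Sigma_n(S_i)=\Theta_i$.
\item There are $q\leq K$, non-empty $E_1,\dots,E_q\in\A$, and a partition of $\{1,\dots,q\}$ into possibly empty sets $I_1,\dots,I_l$, such that $\Theta_i=\{\bar A:E_t\leq\bar A\text{ for all }t\in I_i\}$ and every $E$ occurring exactly $j\geq1$ times among the $E_t$ belongs to $P_j$.
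\end{enumerate}
\end{lemma}

\begin{proof}
Given (1), we may assume that $|S_i|\leq N(n)$ by Lemma \ref{lem: ramsey}. Then list the sets $\gen d$ for $d\in\bigcup_iS_i$.

Given (2), choose finite sets $T_t$ which $(n+K)$-generate $E_t$, with $T_t\cap T_u=\emptyset$ whenever $t\neq u$ and $E_t=E_u$. Let $T_t'$ be obtained from $T_t$ by removing all those $E_u$ which do not contain $E_t$. If $\bar A\in\A^n$ covers $T_t'$, then $\bar A$ together with these $E_u$ covers $T_t$, so $E_t\leq\bar A$. Thus $T_t'$ $n$-generates $E_t$. If $E_t\neq E_u$, say $E_t\not\subseteq E_u$, then $T_t'$ is disjoint from $E_u\supseteq T_u'$. So the $T_t'$ are pairwise disjoint, and we take $S_i=\bigcup_{t\in I_i}T_t'$.
\end{proof}

\begin{prop}\label{prop: interp}
The core $C^*$ is interpretable in $C$, uniformly in $C$, and it is interpretable in $G(C)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem: ramsey}(2), every member of $\A$ is $\gen S=B_S^\perp$ with $|S|\leq N(1)$, and the sets witnessing $Q_{n,j}$ can be taken of size at most $N(n)$. This gives the interpretation in $C$.

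By Lemma \ref{lem: rigid}, the spaces $V_{B_S}$ with $S$ finite are exactly the intersections of at most $N(1)$ members of $\mathcal R$. Their centralizers are the spaces $V_A$ with $A\in\A$. So this family is uniformly definable in the commutation space, and so are the relations $\subseteq$ and $\perp$ on it.

It remains to define the predicates $Q_{n,j}$. Let $L_{n,j}(E)$ say that there is a $j$-dimensional subspace $U\leq V$ such that $\supp u$ $n$-generates $E$ for all non-zero $u\in U$. This is definable, since $\bar A\in\Sigma_n(\supp u)$ means that $u\in V_{A_1}+\dots+V_{A_n}$. It holds for all $n$ if $E=\gen d$ for $j$ distinct vertices $d$. We claim that
\[
L_{n+jN(n),\,j}(E)\ \Longrightarrow\ Q_{n,j}(E).
\]
Let $U$ be a witness. The claim is clear if $E=\gen d$ for $j$ distinct vertices $d$. Otherwise some non-zero $u\in U$ vanishes at all such vertices. Then $S=\supp u$ satisfies $E\not\subseteq\gen d$ for all $d\in S$, and it $(n+jN(n))$-generates $E$. So $S$ still $n$-generates $E$ after the removal of any $jN(n)$ or fewer vertices. By Lemma \ref{lem: ramsey}(2), we can successively choose $j$ disjoint subsets of $S$ of size at most $N(n)$ which $n$-generate $E$. This proves the claim.

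Now $Q_{n,l}(E)$ is condition (1) of Lemma \ref{lem: realize} with all $\Theta_i$ equal to $\{\bar A:E\leq\bar A\}$. By the claim, that lemma applies with $P_j=L_{n'+jN(n'),j}$, where $n'=n+K$. Its condition (2) is then first order in the commutation space.
\end{proof}

\section{Failure of preservation}\label{sec: wild}

We recall the properties under consideration; see \cite{CPT} and \cite{Che} for background.

\begin{defn}\label{def: props}
\begin{enumerate}
\item A formula $\varphi(x;y_1,\dots,y_k)$ has the \emph{$k$-independence property}, $\IP_k$, if in some model there are tuples $a_{l,i}$ ($1\leq l\leq k$, $i<\omega$) and $b_s$ ($s\subseteq\omega^k$) such that $\varphi(b_s;a_{1,i_1},\dots,a_{k,i_k})$ holds exactly when $(i_1,\dots,i_k)\in s$.
\item A formula $\varphi(x,y)$ has $\TP_2$ if in some model there is an array $(c_{i,j})_{i,j<\omega}$ such that $\varphi(x,c_{i,j})\wedge\varphi(x,c_{i,j'})$ is inconsistent for $j\neq j'$, while $\{\varphi(x,c_{i,f(i)}):i<\omega\}$ is consistent for every $f\in\omega^\omega$.
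\end{enumerate}
A structure is \emph{$k$-dependent} (respectively, $\NTP_2$) if no formula has $\IP_k$ (respectively, $\TP_2$) in its theory. NIP means $1$-dependent.
\end{defn}

By \cite[Lemma 3.2]{Che}, requiring $2$-inconsistency in (2) does not change the class of $\NTP_2$ theories. Both classes are closed under interpretations.

\begin{theorem}\label{thm: wild}
If $C$ is not narrow, then $G(C)$ has $\IP_k$ for every $k$, $\TP_2$ and the strict order property.
\end{theorem}

\begin{proof}
Let $\mathcal H=\{H_1+H_2:H_1,H_2\in\mathcal R\}$. By Lemma \ref{lem: rigid}, this is a definable family of subspaces, each spanned by vertices.

In a double ladder the $d_i$ are distinct, so each $u_j$ or $w_j$ equals at most one of them. Thinning out, we obtain arbitrarily long double ladders in which no $u_j$ or $w_j$ equals any $d_i$. In such a ladder, $d_i\in B_{u_j}\cup B_{w_j}$ if and only if $i\neq j$. So for every finite set $T$ there are distinct vertices $d_t$ and spaces $H_t\in\mathcal H$ ($t\in T$) with $d_s\in H_t\iff s\neq t$.

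For $S\subseteq T$ let $x_S=\sum_{t\in S}d_t$, and let
\[
Y_S=\{H\in\mathcal H:x_{T\setminus S}\in H\text{ and }x_S\notin H\}.
\]
All the $Y_S$ are defined by instances of one formula, which does not depend on $T$. As $H$ is spanned by vertices, $H\in Y_S$ if and only if $\{t:d_t\notin H\}$ is a non-empty subset of $S$. Consequently
\[
Y_S\cap Y_{S'}=Y_{S\cap S'},\qquad Y_\emptyset=\emptyset,\qquad H_t\in Y_S\iff t\in S .
\]
Chains of subsets of $T$ give the strict order property. For $\TP_2$, take $T=m^m$ and the sets $S_{i,j}=\{t:t(i)=j\}$. For $\IP_k$, take $T=m^k$. Then the condition
\[
Y_S\cap Y_{\{t:\,t(0)=i_0\}}\cap\dots\cap Y_{\{t:\,t(k-1)=i_{k-1}\}}\neq\emptyset
\]
holds exactly when $(i_0,\dots,i_{k-1})\in S$. Since $m$ is arbitrary, we conclude by compactness.
\end{proof}

\section{Relative quantifier elimination}\label{sec: QE}

Let $\VV(C)$ be the two-sorted structure consisting of the vector space $V$, the core $C^*$, and the relation $x\in V_A$. Put $V_{\bar A}=V_{A_1}+\dots+V_{A_n}$. For $x\in V$, Lemma \ref{lem: ramsey}(2) shows that
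\[
\Sigma_n(\supp x)=\{\bar A:x\in V_{\bar A}\}
\]
has the form $\{\bar A:E_t\leq\bar A\text{ for all }t<N(n)\}$ for some $E_t\in\A$. Let $\sigma_n(x)$ be its canonical parameter. Then $\sigma_n$ is a definable map from $V$ to an imaginary sort of the core, and $\sigma_n(x)$ is definable from $\sigma_{n+1}(x)$ in the core. For $\bar x\in V^m$ and $\lambda\in\F^m$ we write $\lambda\bar x=\sum_i\lambda_ix_i$.

\begin{lemma}\label{lem: count}
Let $\bar x,\bar x'\in V^m$ satisfy $\sigma_{2n}(\lambda\bar x)=\sigma_{2n}(\lambda\bar x')$ for all $\lambda$. Then for every $y\in V$ there is $y'\in V$ with $\sigma_n(y-\lambda\bar x)=\sigma_n(y'-\lambda\bar x')$ for all $\lambda$.
\end{lemma}

\begin{proof}
For $z\in V$, let $\cl(z)$ be the intersection of the sets $A_1\cup\dots\cup A_n$ over all $\bar A\in\Sigma_n(\supp z)$. Then $\cl(z)$ and $\sigma_n(z)$ determine each other. Let $D\subseteq C$ be a finite set containing the supports of $\bar x,\bar x'$ and $y$. Let $\mathcal P$ be the finite set $\{\cl(z):z\in V_D\}$. For $X\in\mathcal P$, we have $z\in V_X$ if and only if $\cl(z)\subseteq X$.

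For a tuple $\mathbf X=(X_\lambda)_{\lambda\in\F^m}$ from $\mathcal P$, put
\begin{align*}
f(\mathbf X)&=|\{z\in V_D:\cl(z-\lambda\bar x)=X_\lambda\text{ for all }\lambda\}|,\\
g(\mathbf X)&=|\{z\in V_D:z-\lambda\bar x\in V_{X_\lambda}\text{ for all }\lambda\}|.
\end{align*}
Define $f'$ and $g'$ in the same way from $\bar x'$. The conditions defining $g(\mathbf X)$ can be solved one vertex at a time. They have a solution if and only if
\[
(\lambda-\mu)\bar x\in V_{X_\lambda\cup X_\mu}\quad\text{for all }\lambda,\mu,
\]
and then the number of solutions is $p^{|D\cap\bigcap_\lambda X_\lambda|}$. Each $X_\lambda\cup X_\mu$ is an intersection of unions of $2n$ members of $\A$. So the hypothesis gives $g=g'$.

Ordering tuples by coordinatewise inclusion, we have $g(\mathbf X)=\sum_{\mathbf Y\leq\mathbf X}f(\mathbf Y)$, and likewise for $g'$ and $f'$. By induction on this finite partial order, $f=f'$. Now evaluate at $\mathbf X=(\cl(y-\lambda\bar x))_\lambda$, where $f$ is positive.
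\end{proof}

\begin{prop}\label{prop: QE}
Let $\varphi(\bar x,\bar b)$ be a formula of $\VV(C)$, where $\bar x$ is an $m$-tuple of vector variables and $\bar b$ ranges over the core. Then there are $n$ and a formula $\psi$ of $(C^*)^{\mathrm{eq}}$, depending only on $\varphi$, $r$ and $p$, such that $\varphi(\bar x,\bar b)$ is equivalent to
\[
\psi\bigl((\sigma_n(\lambda\bar x))_{\lambda\in\F^m},\bar b\bigr).
\]
\end{prop}

\begin{proof}
First we show that the set
\[
D_{m,n}=\{(\sigma_n(\lambda\bar x))_{\lambda\in\F^m}:\bar x\in V^m\}
\]
is uniformly definable in $(C^*)^{\mathrm{eq}}$. A tuple $\bar x$ is the same thing as a family of pairwise disjoint finite sets $S_v=\{a:\bar x(a)=v\}$, indexed by the non-zero $v\in\F^m$. Moreover, $\Sigma_n(\supp\lambda\bar x)=\bigcap_{\lambda\cdot v\neq0}\Sigma_n(S_v)$. So the assertion follows from Lemma \ref{lem: realize} with $P_j=Q_{n+K,j}$.

We now argue by induction on $\varphi$. The atomic formulas $\lambda\bar x\in V_b$ and $\lambda\bar x=0$ (that is, $\lambda\bar x\in V_\emptyset$) are conditions on $\sigma_1(\lambda\bar x)$ and $b$. Boolean combinations and quantifiers over the core present no difficulty.

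Consider $\exists y\,\theta(\bar x,y,\bar b)$, where $\theta$ already has the required form at level $n$. Since $\sigma_n$ is invariant under non-zero scalars, $\theta$ depends only on $\bar b$ and the values $\sigma_n(\lambda\bar x)$ and $\sigma_n(y-\lambda\bar x)$. By Lemma \ref{lem: count}, $\exists y\,\theta$ is equivalent to
\[
\exists\bar x'\,\exists y'\Bigl(\theta(\bar x',y',\bar b)\wedge\bigwedge_\lambda\sigma_{2n}(\lambda\bar x')=\sigma_{2n}(\lambda\bar x)\Bigr).
\]
Here the quantifiers over $\bar x',y'$ can be replaced by a quantifier over $D_{m+1,2n}$.
\end{proof}

It remains to account for $W$. As in \cite{Bau,BPT}, we work with the commutator map instead of the group. Let $\MM(C)$ be the expansion of $\VV(C)$ by the vector space $W$ and the map $\beta$. The group $G(C)$ is uniformly definable in $\MM(C)$.

\begin{lemma}\label{lem: beta}
For each $m$, the relation $\sum_{i=1}^m\beta(x_i,y_i)=0$ is uniformly definable in $\VV(C)$.
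\end{lemma}

\begin{proof}
For $v,v'\in\F^{2m}$ let $\omega(v,v')=\sum_{i=1}^m(v_iv'_{m+i}-v'_iv_{m+i})$. We claim that the relation holds if and only if there are vectors $u_v$, for $v\in\F^{2m}\setminus\{0\}$, such that
\[
x_i=\sum_vv_iu_v,\qquad y_i=\sum_vv_{m+i}u_v,
\]
and $\gen{\supp u_v}\perp\gen{\supp u_{v'}}$ whenever $\omega(v,v')\neq0$. This is enough, because $\gen{\supp u}$ is the least $A\in\A$ with $u\in V_A$.

The condition is sufficient, since $\sum_i\beta(x_i,y_i)=\frac12\sum_{v,v'}\omega(v,v')\beta(u_v,u_{v'})$. Conversely, suppose that the relation holds. Let $S_v$ be the set of vertices at which $(\bar x,\bar y)$ takes the value $v$, and let $u_v=\sum_{a\in S_v}a$. If $a\in S_v$, $b\in S_{v'}$ and $a\not\perp b$, then the coordinate of $\sum_i\beta(x_i,y_i)$ at $\{a,b\}$ is $\pm\omega(v,v')$. So $\omega(v,v')\neq0$ implies $S_v\perp S_{v'}$, and Lemma \ref{lem: closed}(2) applies.
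\end{proof}

Let $T_r$ be the common theory of the structures $\MM(C)$, for $r$-narrow $C$ with $C^\perp=\emptyset$. In a model of $T_r$, let $\Wf$ be the subspace of $W$ spanned by the values of $\beta$. We refer to the reduct to the language of $\VV(C)$ as the $\VV$-part.

\begin{lemma}\label{lem: bf}
Let $\MM,\MM'$ be $\aleph_0$-saturated models of $T_r$ in which the dimensions of $W/\Wf$ are equal or both infinite. Let $\bar v,\bar v'$ be finite tuples with the same type in the respective $\VV$-parts. Let $\bar h,\bar h'$ be tuples of the same finite length from the respective sorts $W$, each linearly independent modulo $\Wf$. Then $\bar v\bar h$ and $\bar v'\bar h'$ have the same type.
\end{lemma}

\begin{proof}
We check that these pairs of tuples form a back-and-forth system. Consider a linear relation between $\bar h$ and values of $\beta$ on $\bar v$. It holds exactly when the coefficients of $\bar h$ vanish and the remaining sum is $0$. So atomic formulas are preserved, by Lemma \ref{lem: beta}. A new element of the $\VV$-part is matched by saturation. A new $w\in W$ in the span of $\bar h$ and $\Wf$ is a term in $\bar h$ and finitely many vectors, which we add to $\bar v$. Any other $w$ is added to $\bar h$, and is matched using the assumption on dimensions.
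\end{proof}

The next argument adapts the reduction to tuples from a transversal in \cite{CH}.

\begin{prop}\label{prop: lift}
If $\VV(C)$ is $k$-dependent (respectively, $\NTP_2$), then so is $G(C)$.
\end{prop}

\begin{proof}
Let $\MM$ be a monster model of $\Th(\MM(C))$, and let $H\subseteq W$ be a basis modulo $\Wf$. Let $\mathcal N$ be the disjoint union of the $\VV$-part of $\MM$ and the pure set $H$. Then $\mathcal N$ is $k$-dependent (respectively, $\NTP_2$). By Lemma \ref{lem: bf} and compactness, the restriction of any $\emptyset$-definable relation of $\MM$ to tuples from $\mathcal N$ is definable in $\mathcal N$. Every finite tuple of $\MM$ is obtained by applying a tuple of terms to a tuple from $\mathcal N$. We fix one such tuple of terms and call it the \emph{shape} of the given tuple. There are countably many shapes.

Suppose that $\varphi(x;y_1,\dots,y_k)$ has $\IP_k$ in $\MM$. Starting from witnessing sequences of length $\aleph_1$, we may assume that all $a_{l,i}$ ($i<\omega$) have the same shape $t_l$. Choose $b_s$ for each $s\subseteq\omega^k$. By the Baire category theorem, there is a shape $t$ such that $\{s:b_s\text{ has shape }t\}$ is dense in some non-empty basic open subset of $2^{\omega^k}$. After discarding finitely many indices, every finite pattern is therefore realized by some $b_s$ of shape $t$. So the relation $\varphi(t(x');t_1(y_1'),\dots,t_k(y_k'))$ has $\IP_k$ in $\mathcal N$.

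Suppose that $\varphi(x,y)$ has $\TP_2$ in $\MM$. Starting from an $\aleph_1\times\aleph_1$ array, we obtain an $\omega\times\omega$ array whose entries all have the same shape $t_1$. Choose a realization of each path $f\in\omega^\omega$. Apply the Baire category theorem in $\omega^\omega$ and discard finitely many rows. Then every finite path has a realization of one fixed shape $t$. So $\varphi(t(x'),t_1(y'))$ has $\TP_2$ in $\mathcal N$.
\end{proof}

\section{Indiscernible sequences of vectors}\label{sec: ind}

We now work in a monster model of $\Th(\VV(C))$, keeping the notation $V$, $\A$ and $\Pi$. We choose it so that its core sort is a monster model of $\Th(C^*)$. For $e\in\Pi$ put
\[
K_e^n=\bigcup\{V_{\bar A}:\bar A\in\A^n,\ e\not\leq\bar A\},\qquad K_e=\bigcup_nK_e^n .
\]
The sets $K_e^n$ are uniformly definable, closed under scalars and increasing in $n$. Since $K_e^n+K_e^m\subseteq K_e^{n+m}$, the set $K_e$ is a subspace. Define
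\[
\Supp(x)=\{e\in\Pi:x\notin K_e\}.
\]
For a small tuple $c$, let $\inv(c)$ list the entries of $c$ lying in the core, together with all $\sigma_n(z)$, where $n\geq 1$ and $z$ is a linear combination of the vector entries of $c$.

\begin{lemma}\label{lem: types}
Let $c,c'$ be small tuples of the same sorts, and let $\tau$ be an automorphism of the core. The following are equivalent.
\begin{enumerate}
\item $\tau(\inv(c))=\inv(c')$.
\item $\tau$ maps the core entries of $c$ to those of $c'$, and $\tau(\Supp z)=\Supp z'$ for all corresponding linear combinations $z,z'$ of their vector entries.
\end{enumerate}
If these conditions hold, then $\tau$ together with $c\mapsto c'$ is an elementary map.
\end{lemma}

\begin{proof}
By definition, $e\in\Supp(x)$ if and only if $e\leq\bar A$ whenever $x\in V_{\bar A}$. In the other direction, we claim that $x\in V_{\bar A}$ if and only if $e\leq\bar A$ for all $e\in\Supp(x)$. Only the implication from right to left needs proof. In $\VV(C)$ itself, if $x\notin V_{\bar A}$, we can choose $d\in\supp x$ outside $\bigcup_lA_l$. Then $e=\gen d$ satisfies $e\not\leq\bar A$ and $x\notin K_e^n$ for all $n$. The claim follows by compactness.

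Thus $\Supp(x)$ and $(\sigma_n(x))_n$ determine each other in a way that is invariant under automorphisms of the core. This gives the equivalence. The last assertion is Proposition \ref{prop: QE}.
\end{proof}

\begin{lemma}\label{lem: matching}
There are no $z_s\in V$ and $e_s\in\Pi$, for $s<N(n)$, with $z_s\in K_{e_t}^n\iff s=t$.
\end{lemma}

\begin{proof}
Choose $\bar A_s\in\A^n$ with $z_s\in V_{\bar A_s}$ and $e_s\not\leq\bar A_s$. Then $e_t\leq\bar A_s$ for $t\neq s$. This contradicts Lemma \ref{lem: ramsey}(1), which is a first-order statement.
\end{proof}

\begin{lemma}\label{lem: side}
Let $(x_j)_{j\in J}$ be a sequence of vectors which is indiscernible over $y\in V$, and suppose that $y+x_u\in K_e^n$. Then $y+x_j\in K_e^n$ for all but finitely many $j<u$, or for all but finitely many $j>u$.
\end{lemma}

\begin{proof}
Suppose that there are infinitely many exceptions on both sides. Fix indices $j_0<\dots<j_{N(n)-1}$. By indiscernibility over $y$, for each $t$ there is a conjugate $e_t$ of $e$ with $y+x_{j_s}\in K^n_{e_t}\iff s=t$. This contradicts Lemma \ref{lem: matching}.
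\end{proof}

From now on, $I=I^-+J+I^+$ is the concatenation of three copies of $(\mathbb Q,<)$, and $R=I^-\cup I^+$.

\begin{lemma}\label{lem: class}
Let $(x_i)_{i\in I}$ be an indiscernible sequence of vectors and let $e\in\Pi$. Write $i\sim j$ if $x_i-x_j\in K_e$. Then at most one $\sim$-class has more than one element, and such a class meets $R$.
\end{lemma}

\begin{proof}
Suppose that $i<i'$ and $x_i-x_{i'}\in K^n_e$. Apply Lemma \ref{lem: side} to $(x_j)_{j<i'}$ and $y=-x_{i'}$. It shows that the class of $i$ contains an infinite set on which all the differences $x_j-x_{j'}$ lie in $K_e^{2n}$.

Suppose that two distinct classes contain such infinite sets. We may use the same $n$ for both. Put $N=N(4n)$. We can find $N$ elements of one of the two sets lying below $N$ elements of the other. Fix $j_0<\dots<j_N$ and write $v_t=x_{j_t}$. By indiscernibility, for each $s<N$ there is $e_s\in\Pi$ such that
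\[
v_0-v_N\notin K_{e_s},\qquad v_t-v_{t'}\in K_{e_s}^{2n}\quad\text{if }t,t'\leq s\text{ or }t,t'>s.
\]
Let $z_s=(v_0-v_s)+(v_{s+1}-v_N)$, so that $z_s\in K_{e_s}^{4n}$. For $t\neq s$ we have $v_{s+1}-v_s\in K_{e_t}$. Hence $z_s$ is congruent to $v_0-v_N$ modulo $K_{e_t}$, and $z_s\notin K_{e_t}$. This contradicts Lemma \ref{lem: matching}.

Finally, suppose that the class of $i\sim i'$, where $i<i'$, is contained in $J$. Choose indices $j_s<j_s'<j_{s+1}$ ($s\in\mathbb Z$) with $(j_0,j_0')=(i,i')$ and all other pairs in $R$. The differences $x_{j_s}-x_{j_s'}$ form an indiscernible sequence. By Lemma \ref{lem: side} with $y=0$, we have $j_s\sim j_s'$ for some $s\neq0$. This gives a second class with more than one element, a contradiction.
\end{proof}

The following formula is the key to both transfer theorems. On its right-hand side, no term involves both $y$ and $x_i$.

\begin{prop}\label{prop: formula}
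Let $(x_i)_{i\in I}$ be an indiscernible sequence of vectors and let $y\in V$. Suppose that $I$ is a union of subsets without endpoints, on each of which the sequence is indiscernible over $y$. Then for every $i\in J$,
\[
\Supp(y+x_i)=\bigcap_{t\in R}\Supp(x_i-x_t)\ \cup\ \bigcap_{t\in R}\Supp(y+x_t).
\]
\end{prop}

\begin{proof}
Fix $e\in\Pi$. Let $\Omega$ be the class with more than one element from Lemma \ref{lem: class}, or $\emptyset$ if there is none. If $y+x_u\in K_e$, then the hypothesis and Lemma \ref{lem: side} give $u'\neq u$ with $y+x_{u'}\in K_e$. Hence $u\in\Omega$.

If $e$ is not in the left-hand side, then $i\in\Omega$. Choose $t\in\Omega\cap R$. Both $x_i-x_t$ and $y+x_t$ lie in $K_e$, so $e$ is not in the right-hand side. Conversely, suppose that $x_i-x_t\in K_e$ and $y+x_{t'}\in K_e$ for some $t,t'\in R$. Then $i$ and $t'$ both lie in $\Omega$, so $y+x_i\in K_e$.
\end{proof}

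\section{Preservation of $k$-dependence}\label{sec: kdep}

We consider ordered hypergraphs with parts $P_0<\dots<P_k$ in which each edge has exactly one vertex in each part. Let $\mathcal G$ be the Fra\"iss\'e limit of the finite ones. Every countable such hypergraph embeds into $\mathcal G$. Each part of $\mathcal G$ is a copy of $(\mathbb Q,<)$. Given $g_l\in P_l$ for $1\leq l\leq k$, the set of $g\in P_0$ forming an edge with them is dense and codense in $P_0$. A family $(a_g)_{g\in\mathcal G}$ is \emph{$\mathcal G$-indiscernible} if the type of any finite subfamily depends only on the quantifier-free type of its indices.

\begin{fact}[{\cite[Sections 4 and 5]{CPT}}]\label{fact: CPT}
A formula $\varphi(x_0;x_1,\dots,x_k)$ has $\IP_k$ if and only if there is a family $(a_g)_{g\in\mathcal G}$ such that, for $g_l\in P_l$, the formula $\varphi(a_{g_0};a_{g_1},\dots,a_{g_k})$ holds exactly when $\{g_0,\dots,g_k\}$ is an edge. In this case the family can be chosen $\mathcal G$-indiscernible.
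\end{fact}

\begin{theorem}\label{thm: kdep}
For any graph $C$ and any $k\geq 1$, the group $G(C)$ is $k$-dependent if and only if $C$ is narrow and $C^*$ is $k$-dependent.
\end{theorem}

\begin{proof}
The conditions are necessary by Theorem \ref{thm: wild} and Proposition \ref{prop: interp}. For the converse, by Proposition \ref{prop: lift} it is enough to show that if $C$ is narrow and a formula $\varphi$ has $\IP_k$ in $\VV(C)$, then $C^*$ has $\IP_k$.

Take a $\mathcal G$-indiscernible family $(a_g)$ for $\varphi$ as in Fact \ref{fact: CPT}. Restrict it to a subhypergraph whose parts are copies $I_l=I_l^-+J_l+I_l^+$ of $I$, chosen so that $J_0\cup\dots\cup J_k$ is isomorphic to $\mathcal G$ and no edge meets any of the sets $R_l=I_l^-\cup I_l^+$. Let $\rho$ enumerate the $a_t$ with $t\in\bigcup_lR_l$. Then $(a_g:g\in\bigcup_lJ_l)$ is $\mathcal G$-indiscernible over $\rho$. For such $g$ put $f_g=\inv(a_g\rho)$.

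Fix $\bar g\in\prod_lJ_l$ and linear forms $\lambda_0,\dots,\lambda_k$. For $g\in I_l$, let $x_g$ be the value of $\lambda_l$ on the vector entries of $a_g$. We claim that
\begin{equation}\label{eq: sum}
\Supp\Bigl(\sum_{l\leq k}x_{g_l}\Bigr)=\bigcup_{l\leq k}\ \bigcap_{t\in R_l}\Supp(x_{g_l}-x_t)\ \cup\bigcap_{\bar t\in\prod_lR_l}\Supp\Bigl(\sum_{l\leq k}x_{t_l}\Bigr).
\end{equation}
To see this, apply Proposition \ref{prop: formula} for $l=0,\dots,k$ in turn to the indiscernible sequence $(x_g)_{g\in I_l}$ and the vectors
\[
y=x_{t_0}+\dots+x_{t_{l-1}}+x_{g_{l+1}}+\dots+x_{g_k},\qquad t_j\in R_j .
\]
We check its hypothesis. For $l=0$, split $I_0$ according to whether $g$ forms an edge with $g_1,\dots,g_k$. Neither piece has endpoints, and the sequence is indiscernible over $y$ on each piece. For $l\geq1$, the whole sequence is indiscernible over $y$, because no edge contains $t_0$. The first intersection in Proposition \ref{prop: formula} does not depend on $y$, so \eqref{eq: sum} follows by distributivity.

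Each vector on the right-hand side of \eqref{eq: sum} is a linear combination of entries of $a_{g_l}\rho$ for a single $l$. Suppose that $\bar g'\in\prod_lJ_l$ and that an automorphism $\tau$ of the core sends $f_{g_l}$ to $f_{g_l'}$ for all $l$. By Lemma \ref{lem: types} and \eqref{eq: sum}, $\tau$ sends $\Supp(\sum_lx_{g_l})$ to $\Supp(\sum_lx_{g'_l})$, for every choice of the linear forms. By Lemma \ref{lem: types} again, $a_{g_0}\dots a_{g_k}$ and $a_{g_0'}\dots a_{g_k'}$ have the same type.

Now take $\bar g$ to be an edge and $\bar g'$ a non-edge. Since $\varphi$ distinguishes them, there is no such $\tau$. So some formula $\chi$ of $(C^*)^{\mathrm{eq}}$ holds of $(f_{g_0},\dots,f_{g_k})$ and fails for $(f_{g_0'},\dots,f_{g_k'})$. By $\mathcal G$-indiscernibility over $\rho$, the formula $\chi$ holds on all edges and fails on all non-edges in $\prod_lJ_l$. By Fact \ref{fact: CPT}, it has $\IP_k$.
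\end{proof}

\begin{expl}\label{ex: leaves}
Let $D$ be a nice graph in which all degrees are infinite, and let $X\subseteq D$. Let $D_X$ be obtained by attaching a new vertex of degree $1$ to each vertex in $X$. This graph has no triangles or squares, so it is narrow. The new vertex at $v$ is dominated by all of $v^\perp$. So the closed sets are $\emptyset$, the singletons and edges of $D$, the stars $v^\perp$ for $v\in D$, and the whole graph. All of them belong to $\A$. A singleton satisfies $Q_{n,j}$ exactly when $j=1$, and an edge exactly when $n=j=1$. The other closed sets satisfy every $Q_{n,j}$. Hence $D_X^*\cong D^*$ for every $X$.

For $D$ take the complete graph on $\omega$, subdivide each edge once, and attach a copy of the tree $\omega^{<\omega}$ by its root at each subdivision vertex. This graph is interpretable in the disjoint union of a pure set and the tree, so it is stable. By Theorem \ref{thm: kdep}, $G(D_X)$ is NIP for every $X$. On the other hand, $\omega$ and $X$ are definable in $D_X$, since the elements of $\omega$ are the vertices with at least three neighbours lying on $6$-cycles. Letting $X$ be a suitable set of subdivision vertices, we can define any graph on $\omega$ in $D_X$, for example one that interprets arithmetic.
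\end{expl}

We turn to pseudofinite groups. Mekler's construction was used by Macpherson and Tent \cite[Section 5]{MT} to produce $\omega$-stable pseudofinite groups. The following is a general statement of this kind.

\begin{prop}\label{prop: psf}
If $C$ is narrow and pseudofinite, then $G(C)$ is pseudofinite.
\end{prop}

\begin{proof}
Let $C\equiv\prod_{\mathcal U}C_i$ with each $C_i$ finite. We may assume that all $C_i$ are $r$-narrow and that $C_i^\perp=\emptyset$. By the uniformity in Propositions \ref{prop: interp} and \ref{prop: QE}, we have $\VV(C)\equiv\prod_{\mathcal U}\VV(C_i)$. It suffices to show that $\MM(C)\equiv\prod_{\mathcal U}\MM(C_i)$. By Lemma \ref{lem: bf}, we only have to compare the dimensions of $W/\Wf$ in $\aleph_0$-saturated models of the two theories.

Suppose first that $C$ has at most $m$ pairwise disjoint non-edges. Then the same holds for almost all $C_i$. In such a graph a set of at most $2m$ vertices meets every non-edge, so every element of $W$ is a sum of $2m$ values of $\beta$. Hence both dimensions are $0$.

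Otherwise we show that both dimensions are infinite. It is enough to prove the following for all $m$ and $s$: in an $r$-narrow graph with sufficiently many pairwise disjoint non-edges $\{a_t,b_t\}$, there are $w_1,\dots,w_s\in W$ no non-trivial linear combination of which is a sum of $m$ values of $\beta$.

By Ramsey's theorem, we may assume that for $t\neq t'$ the truth of $a_t\perp b_{t'}$ depends only on the order of $t$ and $t'$. It cannot hold for both orders, as $(a_t,b_t,b_t)_t$ would be a double ladder. Reversing the order if necessary, we have $a_t\not\perp b_{t'}$ for all $t\leq t'$. Choose disjoint sets of indices $T_1,\dots,T_s$ of size $2m+1$, and put $w_j=\sum_{t\in T_j}\beta(a_t,b_t)$. Suppose that $\sum_jc_jw_j=\sum_{i=1}^m\beta(x_i,y_i)$ with $c_j\neq0$ for some $j$. The matrix
\[
\Bigl(\sum_{i=1}^m\bigl(x_i(a_t)y_i(b_{t'})-x_i(b_{t'})y_i(a_t)\bigr)\Bigr)_{t,t'\in T_j}
\]
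has rank at most $2m$. But it is triangular of size $2m+1$ with diagonal entries $c_j$, a contradiction.
\end{proof}

\begin{cor}\label{cor: psf}
For every $k\geq2$ there is a pseudofinite strictly $k$-dependent pure group with a simple theory.
\end{cor}

\begin{proof}
We use the groups of \cite[Corollary 4.8]{CH}. The random $k$-uniform hypergraph is simple and strictly $k$-dependent, and it is pseudofinite by the zero-one law \cite{Fag}. It is bi-interpretable with a nice graph $C_k$ \cite[Theorem 5.5.1 and Exercise 5.5.9]{Hod}. As pseudofiniteness passes to interpretable structures, $C_k$ has all three properties. Then $G(C_k)$ is strictly $k$-dependent by Theorem \ref{thm: kdep}, simple by \cite{Bau}, and pseudofinite by Proposition \ref{prop: psf}.
\end{proof}

\section{Preservation of $\NTP_2$}\label{sec: NTP2}

The rows of an array are \emph{mutually indiscernible} if each row is indiscernible over the union of the others. An array witnessing $\TP_2$ can always be chosen with this property; see \cite[Section 1]{Che}. The next theorem completes the proof of Theorem \ref{thm: main}.

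\begin{theorem}\label{thm: NTP2}
For any graph $C$, the group $G(C)$ is $\NTP_2$ if and only if $C$ is narrow and $C^*$ is $\NTP_2$.
\end{theorem}

\begin{proof}
Necessity again follows from Theorem \ref{thm: wild} and Proposition \ref{prop: interp}. Assume that $C$ is narrow and that $C^*$ is $\NTP_2$. By Proposition \ref{prop: lift}, it is enough to derive a contradiction from a formula $\varphi(x,y)$ with $\TP_2$ in $\VV(C)$.

Take a witnessing array with mutually indiscernible rows, and a tuple $a$ realizing its first column. Extract an $a$-indiscernible sequence of rows. We obtain a witnessing array $(c_{i,j})_{i\in I,\,j<\omega}$ with mutually indiscernible rows, such that $\varphi(a,c_{i,0})$ holds for all $i$ and the sequence of rows is indiscernible over $a$. Put
\[
\rho=(c_{t,0})_{t\in R},\qquad b=\inv(a\rho),\qquad f_{i,j}=\inv(c_{i,j}\rho)\quad(i\in J).
\]
The type $q(z,w)$ of $(b,f_{i,0})$ in $(C^*)^{\mathrm{eq}}$ does not depend on $i\in J$.

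We claim that $\bigcup\{q(z,f_{i,j}):i\in J,\ j<2\}$ is consistent. If not, there are $\chi\in q$ and $s$ such that
\[
\bigwedge_{l<s}\bigl(\chi(z,f_{i_l,0})\wedge\chi(z,f_{i_l,1})\bigr)
\]
is inconsistent for some $i_0<\dots<i_{s-1}$ in $J$, and hence for all such indices. Take an increasing sequence $(i_m)_{m<\omega}$ in $J$, and consider the array of formulas
\[
\bigwedge_{l<s}\chi(z,f_{i_{sm+l},\,j})\qquad(m,j<\omega).
\]
By mutual indiscernibility, its rows are $2$-inconsistent, and every path is conjugate to the path $j=0$, which is realized by $b$. So $C^*$ has $\TP_2$. This proves the claim.

Let $b'$ realize this union, and let $\tau$ be an automorphism of the core with $\tau(b)=b'$. The tuple $\inv(\rho)$ is part of both $b$ and $f_{i,0}$, and $q$ records this, so $\tau$ fixes $\inv(\rho)$. By Lemma \ref{lem: types}, $\tau$ together with the identity on $\rho$ is elementary. Hence there is $a'$ with $a'\rho\equiv a\rho$ and $\inv(a'\rho)=b'$.

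Extract from $(c_{i,0},c_{i,1})_{i\in J}$ a sequence $(c'_{i,0},c'_{i,1})_{i\in J}$ which is indiscernible over $a'\rho$. The original sequence was indiscernible over $\rho$, so the two sequences have the same type over $\rho$. For $j<2$ we therefore have the following.
\begin{enumerate}
\item $(b',\inv(c'_{i,j}\rho))$ realizes $q$ for every $i\in J$.
\item The concatenation of $(c_{t,0})_{t\in I^-}$, $(c'_{i,j})_{i\in J}$ and $(c_{t,0})_{t\in I^+}$ is an indiscernible sequence, by mutual indiscernibility of the original rows.
\item Each of these three segments is indiscernible over $a'$.
\end{enumerate}
Fix $i\in J$. Let $\lambda$ and $\mu$ be linear forms in the vector entries of $a'$ and of $c'_{i,j}$, respectively. By (2) and (3), Proposition \ref{prop: formula} gives
\[
\Supp(\lambda a'+\mu c'_{i,j})=\bigcap_{t\in R}\Supp(\mu c'_{i,j}-\mu c_{t,0})\ \cup\ \bigcap_{t\in R}\Supp(\lambda a'+\mu c_{t,0}).
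\]
The same formula holds with $a,c_{i,0}$ in place of $a',c'_{i,j}$, since the first column is indiscernible over $a$.

By (1), some automorphism of the core sends $(b,f_{i,0})$ to $(b',\inv(c'_{i,j}\rho))$. By Lemma \ref{lem: types}, it matches the right-hand sides of the two formulas, and hence their left-hand sides, for all $\lambda$ and $\mu$. By Lemma \ref{lem: types} again, $a'c'_{i,j}\equiv ac_{i,0}$ for $j=0,1$. Thus $\varphi(a',c'_{i,0})\wedge\varphi(a',c'_{i,1})$ holds. Since $c'_{i,0}c'_{i,1}\equiv c_{i,0}c_{i,1}$, this contradicts the inconsistency of the rows.
\end{proof}

Our results concern class $2$ and odd prime exponent, and Lemma \ref{lem: beta} is specific to class $2$. We do not know the answer to the following.

\begin{problem}
Let $2<c<p$. For exactly which graphs is the free partially commutative group of nilpotency class $c$ and exponent $p$ $k$-dependent, or $\NTP_2$? Does the answer depend on $c$?
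\end{problem}

It would also be interesting to know whether Proposition \ref{prop: formula} transfers the generalizations of $\NTP_2$ studied in \cite{AKL,AK} from the core to the group, for all narrow graphs.

\end{document}
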